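\documentclass{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\bV}{\overline{V}}

\title{How the Price of Anarchy of Atomic Congestion Games Depends on the Network Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In nonatomic routing, two parallel links already exhibit the worst price of anarchy. In symmetric atomic routing the network matters. With affine costs, the pure price of anarchy is $4/3$ on parallel links and $5/2$ in general. On series-parallel networks it was only known to lie between $27/19$ and $2$.

We determine the pure price of anarchy of series-parallel networks for every class of positive non-decreasing cost functions, also when the costs perceived by the players differ from the social cost. It is characterized by a single-resource inequality in which a convex function replaces the multiplier of a smoothness proof. The value is $1.436\ldots$ for affine costs and $2^d/(d\ln 2+O(1))$ for polynomials of degree $d$.

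We then show that the worst case begins immediately beyond series-parallel networks. For every class of cost functions, symmetric games on nested copies of the Braess network are as inefficient as arbitrary congestion games. These networks are acyclic and planar and have treewidth at most three. It follows that every family of networks closed under substitution has the price of anarchy of a path, of parallel links, of series-parallel networks, or of general congestion games. For affine costs the only possible values are $1$, $4/3$, $1.436\ldots$ and $5/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a symmetric network congestion game \cite{Rosenthal}, finitely many players each select a path from a common source to a common sink, and the cost of an arc grows with the number of its users. The \emph{price of anarchy} \cite{KP} compares the worst pure Nash equilibrium with an optimal routing. A basic question is how much of this inefficiency is caused by the cost functions and how much by the network.

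In several neighbouring models the network plays almost no role. For polynomial costs, parallel links attain the worst case when the players are infinitesimal \cite{RoughgardenTop} and when they are weighted \cite{BGR}. Identical atomic players behave differently. With affine costs, the price of anarchy is $4/3$ on parallel links and on extension-parallel networks \cite{Lucking,Fotakis}, and it is $5/2$ on general networks \cite{CK,Correa}. Fotakis \cite{Fotakis} found that series-parallel networks already exceed $4/3$. In their study of perception-parameterized games, Kleer and Sch\"afer \cite{KS} point out that the value for this class is unknown. Hao and Michini later placed it between $27/19$ and $2$ \cite{HM1}, and between $\Omega(2^d/d)$ and $2^{d+1}-1$ for polynomials of degree $d$ \cite{HM2}.

In this paper, we settle the series-parallel case for all classes of cost functions, and we show that no larger family closed under substitution improves on general congestion games. As in \cite{KS}, the players may perceive costs that differ from the social cost, so the results also cover altruism, taxes and risk attitudes.

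A small example shows where the difficulty lies. Put two stages in series, each consisting of two parallel arcs with costs $x$ and $2$, and add a direct arc of cost $3$ from the source to the sink. There are two players. Each takes the cheap arc in one stage and the expensive arc in the other, so that they never meet. Both pay $3$ and neither can improve. Yet the two expensive arcs together cost more than the direct arc, and the optimum has total cost $5$. Series composition thus lets the players average their costs, which protects expensive arcs from competition. This effect can recur at every level of a network, and a tight bound has to measure how it accumulates.

\paragraph{Our Results.}
Describe a resource with $x$ users by the cost $p(x)$ that each user perceives and by its contribution $w(x)$ to the social cost. In Section~\ref{sec:sp}, we prove that the price of anarchy of series-parallel networks is at most $\gamma$ \emph{if and only if} there is a continuous, non-decreasing, convex function $F$ on $[0,1]$ with $F(1)=0$ such that
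\begin{equation}\label{eq:cert}
\gamma\, w(m)-w(k)\ \ge\ F(\mu)\,k\,p(k)+F'(\mu)\,(m-\mu k)\,p(k+1)
\end{equation}
for all allowed pairs $(p,w)$, all integers $k,m\ge0$ and all $\mu\in[0,1)$. For polynomial costs we reduce this criterion to one explicit differential equation. This closes both gaps left in \cite{HM1,HM2}.

In Section~\ref{sec:nb}, we allow the Braess network as a third way of composing networks. We prove that the same criterion then applies with $F$ required to be \emph{affine}, and that the resulting value is the price of anarchy of arbitrary, possibly asymmetric, congestion games. From this we derive a classification of all families of networks that are closed under substituting a network for an arc (Theorem~\ref{thm:class}). Table~\ref{tab:poa} lists the values for some standard models. Section~\ref{sec:misc} treats further applications and undirected networks.

\begin{table}[t]
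\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Model} & \textbf{Parallel links} & \textbf{Series-parallel}$^*$ & \textbf{Nested Braess}$^*$\\
\hline\hline
Classical, affine & $4/3$ & $1.436\ldots$ & $5/2$\\
Classical, degree $d$ & $\Theta(d/\ln d)$ & $2^d/(d\ln2+O(1))$ & $d^{\,d(1-o(1))}$\\
Altruism, $\rho=2$, $\sigma=1$ & $1$ & $1.625\ldots$ & $3$\\
Minimax players, $\rho=1$, $\sigma=1/2$ & $1$ & $4/3$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{The pure price of anarchy of symmetric network games. The starred columns are new. The values for parallel links follow from \cite{Lucking,Fotakis}. The values in the last column were known for general congestion games \cite{CK,Aland,KS}.}
\label{tab:poa}
\end{table}

\section{Our Model, Applications and Related Work}\label{sec:prelim}

\paragraph{Congestion Games.}
A \emph{cost pair} $(p,w)$ consists of two non-decreasing functions on the non-negative integers that vanish at $0$ and are positive elsewhere. Formulas for $p(x)$ always refer to $x\ge1$. Let $\CC$ be a non-empty set of cost pairs. In a \emph{congestion game over $\CC$} there are finitely many players and resources, and each player has a non-empty collection of resource sets as her strategies. Every resource $e$ carries functions $(p_e,w_e)=a_e\cdot(p,w)$ with $(p,w)\in\CC$ and a scale $a_e\ge0$.

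For a strategy profile $f$, let $f_e$ be the number of users of $e$. A player who chooses $S$ pays $\sum_{e\in S}p_e(f_e)$, and the social cost is $C(f)=\sum_e w_e(f_e)$. An \emph{equilibrium} is a profile in which no player can pay less by changing only her own strategy.

\paragraph{Networks.}
A \emph{network} is a finite directed multigraph with a source $s$ and a sink $t\ne s$ in which every vertex and arc lies on a simple $s$--$t$ path. A \emph{path} of the network is the arc set of such a path. In a game \emph{on} the network, the resources are the arcs and all players may choose any path.

To \emph{substitute} a network for an arc $uv$, delete the arc and insert a copy of the network with source $u$ and sink $v$. Series and parallel composition are substitutions into two consecutive arcs and into two parallel arcs. The \emph{Braess network} has the five arcs $su,ut,sv,vt,uv$. We use three families:
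\begin{itemize}
\item $\PL$, the \emph{parallel-link} networks, in which all arcs lead from $s$ to $t$;
\item $\SP$, the \emph{series-parallel} networks, generated from single arcs by series and parallel composition;
\item $\NB$, the \emph{nested Braess} networks, generated by these two operations and by substitution into the Braess network.
\end{itemize}
Nested Braess networks are acyclic. They are planar and have treewidth at most three, even with the edge $st$ added, because both properties are preserved when graphs are glued along an edge.

\paragraph{Inefficiency of Equilibria.}
Let $\PoA(\CC)$ be the least $\gamma\in[1,\infty)$ such that $C(f)\le\gamma\, C(g)$ for every equilibrium $f$ and every profile $g$ of every congestion game over $\CC$. If there is no such $\gamma$, it is $\infty$. For a family $\NN$ of networks, $\PoA(\NN,\CC)$ is defined in the same way using only games on members of $\NN$. The number of players is unrestricted.

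\begin{definition}
A \emph{$\gamma$-certificate} for $\CC$ is a continuous, non-decreasing, convex function $F:[0,1]\to\R$ with $F(1)=0$ that satisfies \eqref{eq:cert} for all $(p,w)\in\CC$, all integers $k,m\ge0$ and all $\mu\in[0,1)$.
\end{definition}
Derivatives of convex functions are right derivatives throughout.

\paragraph{Applications.}
We evaluate our bounds for two classes of cost pairs.

\smallskip
\textit{Classical games \cite{Rosenthal}.} Here $p(x)=c(x)$ and $w(x)=x\,c(x)$. We write $\mathcal P_d$ for the class in which $c$ is a non-zero polynomial of degree at most $d$ with non-negative coefficients.

\smallskip
\textit{Perception-parameterized games \cite{KS}.} For $\rho,\sigma\ge0$, the class $\mathcal A_{\rho,\sigma}$ consists of the pairs
\[
p(x)=a\bigl(1+\rho(x-1)\bigr)+b,\qquad w(x)=x\bigl[a\bigl(1+\sigma(x-1)\bigr)+b\bigr]
\]
with $a,b\ge0$ and $a+b>0$. Kleer and Sch\"afer show that suitable parameters express altruism ($\sigma=1$, $\rho\ge1$), constant taxes ($\sigma=1$, $0<\rho\le1$) and risk attitudes ($\sigma=1/2$, $\rho\in\{1/2,1\}$).

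\paragraph{Related Work.}
Three lines of research are closest to ours.

\smallskip
\textit{General games.} The price of anarchy is known for affine \cite{AAE,CK} and polynomial \cite{Aland} costs. Roughgarden \cite{RoughgardenSmooth} proved that smoothness arguments are tight for every class of classical costs, and Chandan, Paccagnan and Marden \cite{CPM} developed a version for perceived costs. Affine certificates are a restatement of these known arguments.

\smallskip
\textit{Symmetric networks.} Correa et al.\ \cite{Correa} showed that symmetric network games reach $5/2$ for affine costs. Kleer and Sch\"afer \cite{KS} extended their construction to a range of parameters $(\rho,\sigma)$, and Hao and Michini \cite{HM2} obtained the corresponding result for polynomials. The networks in \cite{Correa,KS} are grids of growing width. Theorem~\ref{thm:nb} applies to every class of cost pairs and needs only treewidth three.

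\smallskip
\textit{Series-parallel networks.} The use of series composition to sustain equilibria worse than $4/3$ is due to Fotakis \cite{Fotakis}, who obtained $15/11$. Hao and Michini \cite{HM1,HM2} strengthened it through recursive series and parallel constructions. The operations in the proof of Theorem~\ref{thm:lower} build on this idea, and Corollary~\ref{cor:values} shows that the order of growth of their lower bound is correct.

\section{Price of Anarchy of Series-Parallel Networks}\label{sec:sp}

In this section we show that $\PoA(\SP,\CC)\le\gamma$ holds exactly when $\CC$ has a $\gamma$-certificate. We then evaluate this criterion for polynomials.

Fix $\CC$ and $\gamma\in[1,\infty)$. An equilibrium and an optimum may send different numbers of players through a part of a network. We therefore define a \emph{configuration} $X$ to be a network with costs over $\CC$, together with an equilibrium $f$ of $k=k(X)\ge0$ players and an arbitrary profile $g$ of $m=m(X)\ge0$ \emph{comparison paths}. We put
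\[
P(X)=\sum_e f_e\,p_e(f_e),\qquad
D(X)=\min_{\text{paths }Q}\ \sum_{e\in Q}p_e(f_e+1),\qquad
V(X)=\gamma\,C(g)-C(f).
\]
Thus $P$ is the total payment, and $D$ is the \emph{entry cost} that an additional player would face. The statement $\PoA(\NN,\CC)\le\gamma$ says that $V\ge0$ for all configurations on $\NN$ with $k=m$. A player who deviates to $Q$ pays at most $\sum_{e\in Q}p_e(f_e+1)$, so
\begin{equation}\label{eq:entry}
\text{every player of $X$ pays at most $D(X)$.}
\end{equation}
We use four operations on configurations.
\begin{enumerate}[i)]
\item \emph{Scaling.} For $a>0$, the configuration $aX$ has all costs multiplied by $a$. This multiplies $P$, $D$ and $V$ by $a$.
\item \emph{Parallel composition.} If no player of any part pays more than the entry cost of any other part, the composition is again a configuration. The quantities $k,m,P,V$ add up, and $D$ is the least entry cost of a part. By \eqref{eq:entry}, parts with equal entry costs can always be composed, and so can copies of one configuration.
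\item \emph{Levelling.} For $k\ge1$, put $k$ copies of $\frac1kX$ in series. In the $j$-th copy, player $i$ follows the path of player $i+j \pmod k$. The comparison paths are concatenated arbitrarily. Best responses are chosen independently in each copy, so this is a configuration. It has the same $k,m,P,D,V$ as $X$, and every player pays $P/k$.
\item \emph{Deleting comparison paths.} This lowers $m$ and does not increase $V$.
\end{enumerate}

The following lemma is the reason for requiring convexity. It allows us to lower the entry cost as far as the average payment.

\begin{lemma}\label{lem:lower}
Let $F:[0,1]\to\R$ be non-decreasing and convex, let $k,m,P,D\ge0$, and suppose that
\begin{equation}\label{eq:inv}
V\ \ge\ F(\mu)\,P+F'(\mu)\,(m-\mu k)\,D\qquad\text{for all }\mu\in[0,1).
\end{equation}
If $0\le D'\le D$ and $P\le kD'$, then \eqref{eq:inv} also holds with $D'$ in place of $D$.
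\end{lemma}
\begin{proof}
Fix $\mu$. If $m\ge\mu k$, the claim follows from $F'(\mu)\ge0$. Otherwise $k>0$ and $\nu=m/k<\mu$. We apply \eqref{eq:inv} at $\nu$, then convexity, and then $P\le kD'$:
\[
V\ \ge\ F(\nu)P\ \ge\ F(\mu)P+F'(\mu)(\nu-\mu)P\ \ge\ F(\mu)P+F'(\mu)(\nu-\mu)kD'.
\]
As $(\nu-\mu)k=m-\mu k$, this is the claim. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
If $\CC$ has a $\gamma$-certificate, then $\PoA(\SP,\CC)\le\gamma$.
\end{theorem}
\begin{proof}
Let $F$ be the certificate. We show by induction on the network that every series-parallel configuration $X$ satisfies \eqref{eq:inv}. For a single arc $e$, this is \eqref{eq:cert} multiplied by $a_e$. Otherwise the network is composed of two parts. A profitable deviation within a part would be profitable in the whole network, so $X$ restricts to configurations $X_1$ and $X_2$ on the parts.

In a series composition, $X$, $X_1$ and $X_2$ share the same $k$ and $m$, while $P$, $D$ and $V$ add up. The sum of the two inequalities \eqref{eq:inv} is the one for $X$.

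In a parallel composition, $k,m,P,V$ add up and $D(X)\le D(X_i)$. By \eqref{eq:entry} we have $P(X_i)\le k(X_i)D(X)$. Lemma~\ref{lem:lower} lets us replace $D(X_i)$ by $D(X)$ in the inequality for $X_i$. Again the sum is the inequality for $X$.

Finally, if $k=m$, then \eqref{eq:inv} gives $V\ge F(\mu)P$ for all $\mu<1$. Letting $\mu\uparrow1$ yields $V\ge0$. \qed
\end{proof}

We next show that this method loses nothing. The certificate is read off from the worst configurations themselves.

\begin{theorem}\label{thm:lower}
If $\PoA(\SP,\CC)\le\gamma$, then $\CC$ has a $\gamma$-certificate.
\end{theorem}
\begin{proof}
Call a series-parallel configuration \emph{normalized} if $k\ge1$ and every player pays exactly $1$. Its entry cost is then at least $1$. For rational $\mu>0$, define
\[
F(\mu)=\inf\bigl\{V(X)/k(X) : X\text{ is normalized and }m(X)=\mu\,k(X)\bigr\}.
\]
Levelling and scaling turn any series-parallel configuration with $P>0$ and $m\ge1$ into a normalized one. Every such configuration therefore satisfies
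\begin{equation}\label{eq:norm}
F(m/k)\le V/P .
\end{equation}
Single arcs show that $F<\infty$, and the hypothesis gives $F(1)\ge0$.

Copies of two normalized configurations can be composed in parallel so that the first contributes any prescribed rational fraction of the players. The result is normalized, and both $m/k$ and $V/k$ are the corresponding averages. Hence $F$ is convex on the positive rationals. It is also finite: if $F(\mu)=-\infty$, averaging with a point on the other side of $1$ would give $F(1)=-\infty$. Taking parallel copies and deleting comparison paths shows that $F$ is non-decreasing.

By convexity, $F$ is Lipschitz on the rationals of every compact subinterval of $(0,\infty)$. It thus extends to a non-decreasing convex function on $(0,\infty)$. A supporting line bounds it from below near $0$, so it extends continuously to $0$ as well.

To prove \eqref{eq:cert}, fix $(p,w)\in\CC$, integers $k,m\ge0$ and a rational $\mu\in(0,1)$. Let $L$ be the single arc with costs $(p,w)/p(k+1)$, with $k$ players and $m$ comparison paths. Then
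\begin{equation}\label{eq:link}
D(L)=1,\qquad P(L)=\frac{k\,p(k)}{p(k+1)},\qquad V(L)=\frac{\gamma\, w(m)-w(k)}{p(k+1)}.
\end{equation}
Let $X$ be normalized with $m(X)=\mu k(X)$, and let $\epsilon>0$ be rational. Compose copies of $X$ and of $L$ in parallel, using $\epsilon$ copies of $L$ per player in the copies of $X$. This is a configuration, because all payments are at most $1$ and all entry costs are at least $1$. Applying \eqref{eq:norm} to it and taking the infimum over $X$, we obtain
\[
\bigl(1+\epsilon P(L)\bigr)\,F\!\left(\frac{\mu+\epsilon m}{1+\epsilon k}\right)\ \le\ F(\mu)+\epsilon V(L).
\]
By convexity, the value of $F$ on the left is at least $F(\mu)+\epsilon F'(\mu)(m-\mu k)/(1+\epsilon k)$. We subtract $F(\mu)$, divide by $\epsilon$ and let $\epsilon\downarrow0$. This gives
\[
F(\mu)P(L)+F'(\mu)(m-\mu k)\le V(L),
\]
which is \eqref{eq:cert}. Since $F$ and $F'$ are right-continuous, it holds for all $\mu\in[0,1)$. Subtracting the constant $F(1)\ge0$ from $F$ preserves \eqref{eq:cert} and produces a certificate. \qed
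\end{proof}

\subsection{Polynomial cost functions}

For classical costs it is convenient to write $F=\gamma G-1$. Then $G(1)=1/\gamma$, and \eqref{eq:cert} becomes
\begin{equation}\label{eq:classical}
m\,c(m)\ \ge\ G(\mu)\,k\,c(k)+G'(\mu)\,(m-\mu k)\,c(k+1).
\end{equation}
The task is to maximize $G(1)$. For $c(x)=x^d$, $m=1$ and $k\mu<1$, inequality \eqref{eq:classical} reads $G'(\mu)\le h_k(\mu,G(\mu))$, where
\[
h_k(\mu,z)=\frac{1-k^{d+1}z}{(k+1)^d\,(1-k\mu)} .
\]
For $\mu>0$, let $h(\mu,z)$ be the minimum of $h_k(\mu,z)$ over the integers $0\le k<1/\mu$. The next theorem says that the best $G$ grows as fast as these constraints permit.

\begin{theorem}\label{thm:poly}
Let $d\ge1$ and $0<\epsilon<1$. The initial value problem
\[
G'(\mu)=h(\mu,G(\mu)),\qquad G(\epsilon)=0
\]
has a unique solution $G_\epsilon$ on $[\epsilon,1]$, and
\[
G_\epsilon(1)\ \le\ \frac1{\PoA(\SP,\mathcal P_d)}\ \le\ G_\epsilon(1)+\epsilon^{d+1}.
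\]
In particular, $\PoA(\SP,\mathcal P_d)=\lim_{\epsilon\downarrow0}1/G_\epsilon(1)$.
\end{theorem}

\begin{corollary}\label{cor:values}
We have $1.4361<\PoA(\SP,\mathcal P_1)<1.4367$, and
\[
\PoA(\SP,\mathcal P_d)=\frac{2^d}{d\ln2+O(1)}\qquad\text{as }d\to\infty .
\]
\end{corollary}

Both proofs are given in Appendix~\ref{app:sp}.

\section{Price of Anarchy Beyond Series-Parallel Networks}\label{sec:nb}

In this section we show that $\PoA(\NB,\CC)=\PoA(\CC)$, and we derive the classification.

The idea is as follows. The resources of a bad congestion game can be rescaled to a common entry cost and placed in parallel. The result is a configuration, but it may have more players than comparison paths. One Braess network halves this relative excess while keeping more than half of the contribution of these resources. After many steps, the remaining excess is cheap to repair.

Fix $\CC$, $\gamma$ and $\theta\in(0,1)$. A configuration on a nested Braess network is \emph{$\theta$-slack} if $D=1$, $m\ge1$ and $P\le\theta m$. We write
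\[
\bV(X)=\frac{V(X)}{m(X)},\qquad \delta(X)=\frac{k(X)-m(X)}{m(X)},\qquad
\alpha=\frac1{1+\theta},\qquad\beta=\frac\theta{1+\theta}.
\]
Note that $\alpha+\beta=1$ and $\alpha>1/2$. Levelling and taking parallel copies preserve $\theta$-slackness, $\bV$ and $\delta$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,vertex/.style={circle,draw,inner sep=2pt}]
\node[vertex] (s) at (0,0) {$s$};
\node[vertex] (u) at (3.5,1.2) {$u$};
\node[vertex] (v) at (3.5,-1.2) {$v$};
\node[vertex] (t) at (7,0) {$t$};
\draw[->,very thick] (s)--node[above left]{$\alpha X\ \ (k,m)$}(u);
\draw[->] (u)--node[above right]{$\beta Y\ \ (m,m)$}(t);
\draw[->] (s)--node[below left]{$\beta Y\ \ (m,m)$}(v);
\draw[->,very thick] (v)--node[below right]{$\alpha X\ \ (k,m)$}(t);
\draw[->,dashed] (u)--node[right]{$(k-m,0)$}(v);
\end{tikzpicture}
\caption{The construction of Lemma~\ref{lem:braess}. Each pair gives the number of players and the number of comparison paths. The dashed arc has cost zero.}
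\label{fig:braess}
\end{figure}

\begin{lemma}\label{lem:braess}
Let $X$ and $Y$ be $\theta$-slack with $\delta(X)>0$ and $\delta(Y)=0$. Then there is a $\theta$-slack configuration $X'$ with
\[
\bV(X')=\alpha\bV(X)+\beta\bV(Y)\qquad\text{and}\qquad\delta(X')=\delta(X)/2 .
\]
\end{lemma}
\begin{proof}
By taking parallel copies, we may assume that $m(X)=m(Y)=m$. Let $k=k(X)>m$. We level $X$, so that each of its players pays $A=P(X)/k\le\theta$. In particular, $\alpha A\le\beta$.

In the Braess network, substitute $\alpha X$ for $su$ and for $vt$, substitute $\beta Y$ for $ut$ and for $sv$, and give $uv$ scale zero (Figure~\ref{fig:braess}). Send $m$ players along $sut$, another $m$ along $svt$, and $k-m$ along $suvt$. Send $m$ comparison paths along each of $sut$ and $svt$. Every part then receives the right numbers of players and comparison paths, and inside each part they follow its given profiles.

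We check that the players are in equilibrium. No player can lower her cost within a part that she already uses. Crossing any other part costs at least its entry cost, which is $\alpha$ or $\beta$. A player on $suvt$ pays $2\alpha A$, and each other route costs her at least $\alpha A+\beta\ge2\alpha A$. A player on $sut$ pays at most $\alpha A+\beta$, by \eqref{eq:entry}. She would pay at least $\alpha A+\alpha$ on $suvt$ and at least $\beta+\alpha$ on $svt$, and neither is smaller. The players on $svt$ are symmetric.

The resulting configuration $X'$ has $k+m$ players and $2m$ comparison paths, so $\delta(X')=\delta(X)/2$. Its entry cost is $\min\{\alpha+\beta,2\alpha\}=1$. Finally, $P(X')=2\alpha P(X)+2\beta P(Y)\le 2\theta m$ and $V(X')=2\alpha V(X)+2\beta V(Y)$. \qed
\end{proof}

\begin{lemma}\label{lem:bundle}
Suppose that $\PoA(\NB,\CC)\le\gamma$. Let $X_0$ be a configuration on parallel links with $p_e(f_e+1)=1$ for every link $e$. If $P(X_0)<m(X_0)$, then $V(X_0)\ge0$.
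\end{lemma}
\begin{proof}
If $k(X_0)\le m(X_0)$, delete comparison paths until $k=m$ and apply the hypothesis. So let $k(X_0)>m(X_0)>P(X_0)$, and assume for a contradiction that $V(X_0)<0$.

Since $P(X_0)<k(X_0)$, some link $e$ has $f_e\ge1$ and $p_e(f_e)<1$. Choose $\theta\in(0,1)$ with $p_e(f_e)\le\theta$ and $P(X_0)\le\theta m(X_0)$. Let $\mathcal Y$ be the collection of $\theta$-slack configurations with $k=m$. It is non-empty, as it contains the link $e$ with $f_e$ players and $f_e$ comparison paths. By hypothesis, $\bV\ge0$ on $\mathcal Y$. We obtain a contradiction by finding an $\eta>0$ such that
\begin{equation}\label{eq:descent}
\text{for every $Y\in\mathcal Y$ there is a $Y'\in\mathcal Y$ with }\ \bV(Y')\le\bV(Y)-\eta .
\end{equation}

Let $L_0$ be a single arc with no player, one comparison path and entry cost $1$. Because $\alpha>1/2$ and $\bV(X_0)<0$, we can fix an integer $j\ge1$ for which
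\[
\eta=-\alpha^j\,\bV(X_0)-2^{-j}\,\delta(X_0)\,V(L_0)>0 .
\]
Given $Y\in\mathcal Y$, apply Lemma~\ref{lem:braess} $j$ times, starting from $X_0$ and always using the same $Y$. This yields a $\theta$-slack configuration $X_j$ with $\delta(X_j)=2^{-j}\delta(X_0)$ and
\[
\bV(X_j)=\alpha^j\,\bV(X_0)+(1-\alpha^j)\bV(Y)\le\bV(Y)+\alpha^j\,\bV(X_0).
\]
Let $Y'$ be the parallel composition of $X_j$ with $k(X_j)-m(X_j)$ copies of $L_0$. This keeps $D=1$ and $P$ unchanged and raises $m$ to $k$, so $Y'\in\mathcal Y$. Since $V(Y')\ge0$ and $m(Y')\ge m(X_j)$,
\[
\bV(Y')\le\frac{V(Y')}{m(X_j)}=\bV(X_j)+\delta(X_j)V(L_0)\le\bV(Y)-\eta .
\]
This proves \eqref{eq:descent}. \qed
\end{proof}

\begin{theorem}\label{thm:nb}
For every class $\CC$ of cost pairs, $\PoA(\NB,\CC)=\PoA(\CC)$. This value is at most $\gamma$ if and only if $\CC$ has an affine $\gamma$-certificate.
\end{theorem}
\begin{proof}
An affine certificate has the form $F(\mu)=\lambda(\mu-1)$ with $\lambda\ge0$. The right-hand side of \eqref{eq:cert} is then largest at $\mu=0$, so \eqref{eq:cert} is equivalent to the smoothness inequality
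\begin{equation}\label{eq:smooth}
\gamma\, w(m)-w(k)\ \ge\ \lambda\bigl(m\,p(k+1)-k\,p(k)\bigr).
\end{equation}
Let $f$ be an equilibrium and $g$ a profile of any congestion game over $\CC$. No player gains by moving to her strategy in $g$, and hence $\sum_ef_ep_e(f_e)\le\sum_eg_ep_e(f_e+1)$. Summing \eqref{eq:smooth} over the resources shows that an affine $\gamma$-certificate implies $\PoA(\CC)\le\gamma$.

As $\PoA(\NB,\CC)\le\PoA(\CC)$, it remains to derive \eqref{eq:smooth} from $\PoA(\NB,\CC)\le\gamma$. Consider all single arcs $L$ of the form \eqref{eq:link}, and put $U(L)=m(L)-P(L)$. Inequality \eqref{eq:smooth} states that $V(L)\ge\lambda U(L)$. We take
\[
\lambda=\inf\{V(L)/U(L):U(L)>0\}.
\]
The arcs with $(k,m)=(0,1)$ belong to this set, and $\lambda\ge0$ by Lemma~\ref{lem:bundle}. The required inequality holds by definition if $U(L)>0$. Now let $U(L)\le0<U(L')$, and let $r>-U(L)/U(L')$ be rational. Copies of $L$ and $L'$ in the proportion $1:r$ form parallel links with $P<m$. Lemma~\ref{lem:bundle} gives $V(L)+rV(L')\ge0$. Letting $r$ decrease to $-U(L)/U(L')$, we find $V(L)\ge U(L)V(L')/U(L')$. Letting $V(L')/U(L')$ tend to $\lambda$ completes the proof. \qed
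\end{proof}

A family of networks is \emph{closed under substitution} if substituting a member for an arc of a member always gives a member.

\begin{theorem}\label{thm:class}
Let $\NN$ be a non-empty family of networks that is closed under substitution. For every class $\CC$ of cost pairs, $\PoA(\NN,\CC)$ is given by the first of the following cases that applies:
\[
\PoA(\NN,\CC)=
\begin{cases}
1&\text{if every member of $\NN$ has only one path,}\\
\PoA(\PL,\CC)&\text{if }\NN\subseteq\PL,\\
\PoA(\SP,\CC)&\text{if }\NN\subseteq\SP,\\
\PoA(\CC)&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Say that a network $H$ \emph{simulates} $H'$ if $H$ has arc sets $E'\subseteq E_0$, with $E'$ identified with the arc set of $H'$, such that the paths of $H'$ are precisely the sets $Q\cap E'$ for paths $Q\subseteq E_0$ of $H$. Given a game on $H'$, assign scale zero to the arcs in $E_0\setminus E'$ and a sufficiently large scale to the arcs outside $E_0$. Profiles then lift to $H$ with the same social cost, and equilibria lift to equilibria.

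Let $\NN^*$ be the family of networks simulated by members of $\NN$. By the above, $\PoA(\NN^*,\CC)=\PoA(\NN,\CC)$. Simulation is transitive. Moreover, if $H_i$ simulates $H_i'$ for $i=1,2$, then substituting $H_2$ for an arc of $H_1$ that lies in $E'$ simulates the corresponding substitution of $H_2'$ into $H_1'$. Thus $\NN^*$ is closed under substitution. It also contains the single arc.

The first case is trivial. In the second, $\NN^*$ contains two parallel arcs and hence all of $\PL$. In the third, some member has a path with at least two arcs, so it simulates two arcs in series. Some member has a parallel composition in its construction. Two of its paths that differ only by using different sides of this composition show that it simulates two parallel arcs. Hence $\SP\subseteq\NN^*$.

In the last case we use a known structural result. A network that is not series-parallel contains a subdivision of the Braess network, joined to $s$ and $t$ by two further, possibly empty, paths that are otherwise disjoint from it and from each other. Indeed, such a network admits Braess's paradox \cite{CDH}, and the paradox is equivalent to the existence of this subgraph \cite{CGS}. So $\NN^*$ contains the Braess network. The latter simulates two arcs in series and two arcs in parallel. Therefore $\NB\subseteq\NN^*$, and Theorem~\ref{thm:nb} applies. \qed
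\end{proof}

\section{Remarks and Additional Insights}\label{sec:misc}

We now apply the results to the perception-parameterized model and comment on their scope.

\smallskip
\textit{Altruism and marginal cost pricing.} For $\rho=2\sigma$ we have $p(x)=w(x)-w(x-1)$, so the players perceive their marginal contribution to the social cost. On parallel links every equilibrium is then optimal. For series-parallel networks we obtain a closed formula, proved in Appendix~\ref{app:misc}.

\begin{theorem}\label{thm:marginal}
For $\rho=2\sigma>0$,
\[
\PoA(\SP,\mathcal A_{\rho,\sigma})=\Bigl(1-\rho\,(1+\rho)^{-(1+\rho)/\rho}\Bigr)^{-1}.
\]
\end{theorem}

Thus, for $\sigma=1$, passing from selfish players ($\rho=1$) to fully altruistic ones ($\rho=2$) \emph{raises} the price of anarchy of series-parallel networks from $1.436\ldots$ to $1.625\ldots$. Section~5 of \cite{KS} quotes a technical report to the effect that all equilibria on series-parallel networks are optimal for $\rho=2$, and infers that the price of anarchy is non-increasing in $\rho\in[1,2]$. For series-parallel networks as defined here, neither statement holds. A direct counterexample to the first is the network of Section~\ref{sec:intro} with the constants $2$ and $3$ replaced by $3$ and $4$. For $\rho=2$ the same profile is an equilibrium of social cost $8$, while the optimum has cost $6$.

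\smallskip
\textit{Taxes.} Consider any refundable tax that depends only on the cost function and load of a resource, scales with the cost function, and keeps perceived costs positive and non-decreasing. It defines a class of cost pairs. By Theorem~\ref{thm:nb}, its guarantee does not improve if the game is known to be symmetric and played on a planar network of treewidth three. This applies, for instance, to the value $2.155$ for the best constant taxes discussed in \cite{KS}.

\smallskip
\textit{Undirected networks.} All our theorems also hold for undirected networks, where the load of an edge counts its users in both directions and the Braess network is replaced by its undirected version. Lemma~\ref{lem:bundle} then needs a different construction, which is given in Appendix~\ref{app:misc}.

\smallskip
\textit{Open problems.} Our lower bounds use an unbounded number of players and an unbounded nesting depth. They do not settle families that are not closed under substitution, such as networks of bounded pathwidth. Also, Theorem~\ref{thm:upper} concerns pure equilibria only. We leave mixed and correlated equilibria on series-parallel networks open.

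\appendix

\section{Omitted Material of Section \ref{sec:sp}}\label{app:sp}

\subsection*{Proof of Theorem \ref{thm:poly}}

\textbf{Existence and uniqueness.}
Let $\Omega=\{(\mu,z):\mu>0,\ z<\mu^{d+1}\}$. On $\Omega$ we have $0<h\le h_0=1$. Near any point of $\Omega$, only finitely many indices occur in the definition of $h$. If $k\mu=1$ at that point, then $1-k^{d+1}z>0$ there, so $h_k>1$ at all nearby points with $k\mu<1$, and this index can be ignored. Thus $h$ is locally a minimum of finitely many smooth functions. In particular it is locally Lipschitz, and there is a unique solution $G=G_\epsilon$ for as long as its graph stays in $\Omega$.

Since $0<G'\le1$, the graph could leave $\Omega$ only at a point $\mu_1$ where $\mu^{d+1}-G(\mu)$ tends to $0$. Choose $k\ge0$ with $k\mu_1<1\le(k+1)\mu_1$. Then
\[
h_k(\mu_1,\mu_1^{d+1})=\frac{1}{(k+1)^{d}}\sum_{i=0}^d(k\mu_1)^i<(d+1)\mu_1^d .
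\]
So the positive function $\mu^{d+1}-G(\mu)$ increases just before $\mu_1$, which is a contradiction.

\smallskip\noindent
\textbf{Convexity.}
Call $k$ \emph{active} at $\mu$ if it attains the minimum in $h(\mu,G(\mu))$. At such a point,
\begin{equation}\label{eq:active}
\frac{\mathrm d}{\mathrm d\mu}\,h_k(\mu,G(\mu))=\frac{k\,G'(\mu)}{1-k\mu}\left(1-\Bigl(\frac k{k+1}\Bigr)^d\right)\ge0 .
\end{equation}
The right derivative of the continuous function $G'$ is the least of these numbers over the active indices. Hence $G'$ is non-decreasing.

Extend $G$ by zero on $[0,\epsilon]$. It is then continuous, non-decreasing and convex on $[0,1]$, with $G\ge0$ and $G(1)>0$. It satisfies $G'(\mu)\le h_k(\mu,G(\mu))$ whenever $k\mu<1$, and
\begin{equation}\label{eq:tangent}
G(\mu)+G'(\mu)(\nu-\mu)\le G(\nu)\le\nu^{d+1}\qquad\text{for all }\nu\in[0,1].
\end{equation}

\smallskip\noindent
\textbf{Upper bound on the price of anarchy.}
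Inequality \eqref{eq:classical} is linear in $c$, so it suffices to check $c(x)=x^j$ for $0\le j\le d$. Omitting the argument $\mu$, we must show that
\[
R:=G\,k^{j+1}+G'\,(m-\mu k)(k+1)^j\le m^{j+1}.
\]
This is trivial for $k=m=0$. Three cases remain.

If $m>k$, we use $G\le\mu G'$, which is \eqref{eq:tangent} at $\nu=0$. It gives
\[
R\le(k+1)^j\bigl(Gk+G'(m-\mu k)\bigr)\le(k+1)^jG'm\le m^{j+1}.
\]

If $k\ge1$ and $m\le\mu k$, then \eqref{eq:tangent} at $\nu=m/k$ gives
\[
R\le k^{j+1}\bigl(G+G'(m/k-\mu)\bigr)\le k^{j+1}(m/k)^{d+1}\le m^{j+1}.
\]

If $\mu k<m\le k$, put $x=k/m\ge1$ and $\ell=\lfloor x\rfloor$. Then $\mu x<1$ and, by integrality, $(k+1)/m\le\ell+1$. Therefore
\[
R/m^{j+1}\le\varphi(x):=G\,x^{d+1}+G'\,(1-\mu x)(\ell+1)^d .
\]
The function $\varphi$ is convex on $[\ell,\ell+1]$. We have $\varphi(\ell)\le1$ because $\ell\mu<1$ and $G'\le h_\ell(\mu,G)$. We have $\varphi(\ell+1)\le1$ by \eqref{eq:tangent} at $\nu=1/(\ell+1)$. So $\varphi(x)\le1$.

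Theorem~\ref{thm:upper} now gives $\PoA(\SP,\mathcal P_d)\le1/G_\epsilon(1)$.

\smallskip\noindent
\textbf{Lower bound on the price of anarchy.}
By Theorem~\ref{thm:lower}, some continuous convex function $\widehat G$ satisfies \eqref{eq:classical} and $\widehat G(1)=1/\PoA(\SP,\mathcal P_d)$. Take $c(x)=x^d$. The choice $m=\mu k$ gives $\widehat G(\mu)\le\mu^{d+1}$ for rational $\mu$, and by continuity for all $\mu$. The choice $m=1$ gives $\widehat G'(\mu)\le h(\mu,\widehat G(\mu))$. Since $h$ is non-increasing in its second argument, the right derivative of $\widehat G-G_\epsilon$ is non-positive at every point of $[\epsilon,1)$ where this difference is positive. The difference is at most $\epsilon^{d+1}$ at $\mu=\epsilon$, and hence also at $\mu=1$. \qed

\subsection*{Proof of Corollary \ref{cor:values}}

\textbf{Large degree.}
Let $\epsilon=1/2$ and $\tau=2^{-d}$. Only the indices $0$ and $1$ occur, so $G'=\min\{1,\tau(1-G)/(1-\mu)\}$. The solution equals $1-(2(1-\mu))^\tau$ until its slope reaches $1$, and it has slope $1$ afterwards. At the transition, $1-\mu=\tau(1-G)$ and so $1-G=(2\tau)^{\tau/(1-\tau)}$. Hence
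\[
G_{1/2}(1)=1-(1-\tau)(2\tau)^{\tau/(1-\tau)}=\tau\bigl((d-1)\ln2+1\bigr)+O(d^2\tau^2).
\]
By Theorem~\ref{thm:poly}, this differs from $1/\PoA(\SP,\mathcal P_d)$ by at most $\tau/2$.

\smallskip\noindent
\textbf{Affine costs.}
Let $d=1$ and $G=G_\epsilon$. For fixed $\mu\in[\epsilon,1]$, write $z=G(\mu)<1$ and $y=G'(\mu)>0$. The function
\[
\psi(k)=\frac{1-k^2z}{k+1}-y(1-k\mu)=\frac{1-z}{k+1}-(k-1)z-y(1-k\mu)
\]
is strictly convex for $k\ge0$. On the integers $0\le k<1/\mu$ it is non-negative, and its zeros there are the active indices. So at most two indices are active, and if there are two, they are consecutive.

When $k$ and $k-1$ are both active, the derivative \eqref{eq:active} is strictly larger for $k$. Thus only $k$ is active just before this point, and only $k-1$ just after it. The active index therefore decreases in steps of one. It ends at $0$ for $\mu=1$. It starts at a maximizer of $(k+1)(1-k\epsilon)$, which exceeds $6$ for small $\epsilon$.

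Let $z_k$ be the value of $G$ at the transition from $k$ to $k-1$. This occurs at some $\mu<1/k$, so $0\le z_k<1/k^2$. There, the equation $k\psi(k-1)-(k-1)\psi(k)=0$ gives $G'=(2+(k-1)z_k)/(k+1)$. While $k$ is active, \eqref{eq:active} shows that $(1-k^2G)(G')^k$ has derivative zero. Comparing the two ends of this phase, we obtain
\begin{equation}\label{eq:rec}
(1-k^2z_k)\left(\frac{2+(k-1)z_k}{k+1}\right)^{k}=(1-k^2z_{k+1})\left(\frac{2+kz_{k+1}}{k+2}\right)^{k}.
\end{equation}
The last transition takes place at $1-\mu=(1-z_1)/2$, and the slope is $1$ afterwards. Hence $G_\epsilon(1)=(1+z_1)/2$.

Each side of \eqref{eq:rec} is strictly decreasing in its variable on $[0,1/k^2)$, as its logarithmic derivative shows. Bounds on $z_{k+1}$ therefore give bounds on $z_k$. Starting from $0\le z_6\le1/36$, we get the following bounds, each of which is checked by inserting the endpoints into \eqref{eq:rec}.
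\[
\begin{array}{l|ccccc}
 & z_5&z_4&z_3&z_2&z_1\\\hline
\text{lower bound}\ &\ 0.0255\ &\ 0.0458\ &\ 0.0785\ &\ 0.1531\ &\ 0.3921\ \\
\text{upper bound}\ &0.0344&0.0493&0.0800&0.1539&0.3926
\end{array}
\]
They hold for all small $\epsilon$. Theorem~\ref{thm:poly} gives $2/1.3926\le\PoA(\SP,\mathcal P_1)\le2/1.3921$, which implies the claim. \qed

\section{Omitted Material of Section \ref{sec:misc}}\label{app:misc}

\subsection*{Proof of Theorem \ref{thm:marginal}}

Let $\tau=1/(1+\rho)$ and $\mu_0=1-\tau^{1/(1-\tau)}$. Define $G(\mu)=1-(1-\mu)^\tau$ on $[0,\mu_0]$. Its slope at $\mu_0$ is $1$, and we continue it with slope $1$ up to $\mu=1$. Then $G$ is increasing and convex, with $G(0)=0$, $G'\le1$ and
\[
G(1)=1-\rho(1+\rho)^{-(1+\rho)/\rho},\qquad(1+\rho)(1-\mu)G'(\mu)\le1-G(\mu).
\]

\noindent
\textbf{Upper bound.}
Let $\gamma=1/G(1)$. We show that $\gamma G-1$ is a $\gamma$-certificate. Fix $\mu$, and put $q=\mu G'-G$ and $r=G+(1-\mu)G'$. The properties above give
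\[
q\ge0,\qquad 0\le r\le G(1)\le1,\qquad G'=r+q,\qquad(1+\rho)r\le1+\rho G .
\]
By linearity it suffices to check \eqref{eq:cert} for $(a,b)=(0,1)$ and $(a,b)=(1,0)$. In the first case it reads $m\ge G'm-qk$, which is true. In the second case, using $\rho=2\sigma$, it reads
\begin{equation}\label{eq:marg}
m+\sigma m(m-1)+G(1)\,\sigma k(k-1)+\rho\,Gk\ \ge\ (G'm-qk)(1+\rho k).
\end{equation}
Let $m\le k$. The right-hand side is then at most $rm(1+\rho k)$. Since $m+\rho Gk\ge m(1+\rho G)\ge rm(1+\rho)$, the left-hand side is at least $r\,[m(1+\rho)+\sigma m(m-1)+\sigma k(k-1)]$. The latter bound exceeds the former by $r\sigma(k-m)(k-m-1)\ge0$.

For $m\ge k$, raising $m$ by one adds $1+\rho m$ to the left-hand side of \eqref{eq:marg} and at most $1+\rho k$ to the right-hand side. So \eqref{eq:marg} holds for all $m$, and Theorem~\ref{thm:upper} applies.

\smallskip\noindent
\textbf{Lower bound.}
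Now let $\gamma=\PoA(\SP,\mathcal A_{\rho,\sigma})$, and let $\gamma\widehat G-1$ be the certificate from Theorem~\ref{thm:lower}. We apply \eqref{eq:cert} for $(a,b)=(1,0)$. The choices $(k,m)=(1,0)$, $(0,1)$ and $(1,1)$ give, in this order,
\[
\widehat G(0)\le0,\qquad\widehat G'\le1,\qquad(1-\mu)\widehat G'\le\tau(1-\widehat G).
\]
By the third inequality, $(1-\widehat G(\mu))(1-\mu)^{-\tau}$ is non-decreasing. Together with the first, this gives $\widehat G\le G$ on $[0,\mu_0]$. The second extends this to $[0,1]$. Hence $1/\gamma=\widehat G(1)\le G(1)$. \qed

\subsection*{Undirected networks}

Define networks, substitution and the three families as in Section~\ref{sec:prelim}, now with undirected edges. In an undirected series-parallel network, all simple $s$--$t$ paths traverse each edge in the same direction. Every other network contains a subdivision of the undirected Braess network, joined to $s$ and $t$ by disjoint paths \cite{Duffin,Milchtaich}. The results on series-parallel networks are therefore unchanged. Theorems~\ref{thm:nb} and~\ref{thm:class} follow as before once we have proved \eqref{eq:descent} without Lemma~\ref{lem:braess}.

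Let $X_0$, $\theta$ and $Y\in\mathcal Y$ be as in the proof of Lemma~\ref{lem:bundle}. Level $Y$, so that each of its players pays $A\le\theta$. Replace $X_0$ by $2m(Y)$ parallel copies, with $K$ players and $M<K$ comparison paths in total. Then $K^\pm=(K\pm M)/2$ are positive multiples of $m(Y)$, and $M/K$ does not depend on $Y$. Put
\[
\xi=\frac{1-\theta}4,\qquad a=\frac{1-\xi}2,\qquad b=\frac{1+\xi}2 .
\]
We have $b=a+\xi$. We also have $a\ge bA+\xi$, because $2(a-b\theta-\xi)=1-\theta-\xi(3+\theta)\ge0$.

For each of $su$ and $vt$, substitute parallel copies of $aY$ with $K^+$ players in total. For each of $sv$ and $ut$, substitute parallel copies of $bY$ with $K^-$ players in total. For $uv$, substitute $\xi X_0$. Send $K^+$ players along $suvt$ and $K^-$ along $svut$, so that the middle part has $K$ users. Send $K^-$ comparison paths along each of $sut$ and $svt$, and $M$ along $suvt$. Every part then carries its given profiles.

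No player can improve within her own route. A player on $suvt$ pays at most $2aA+\xi$. The other routes cost her at least $aA+b$ or $2b$, and neither is smaller because $b=a+\xi$. A player on $svut$ pays at most $2bA+\xi$. The other routes cost her at least $bA+a$ or $2a$, and neither is smaller because $a\ge bA+\xi$.

We have thus built a configuration $Y'$ with $k=m=K$ and entry cost $\min\{a+b,\,2a+\xi,\,2b+\xi\}=1$. As $2aK^++2bK^-=K-\xi M$, we get
\[
P(Y')=(K-\xi M)A+\xi P(X_0)\le\theta K,\qquad
\bV(Y')=\Bigl(1-\frac{\xi M}K\Bigr)\bV(Y)+\frac{\xi M}K\,\bV(X_0).
\]
So $Y'\in\mathcal Y$. Since $\bV(Y)\ge0$, statement \eqref{eq:descent} holds with $\eta=-(\xi M/K)\,\bV(X_0)>0$. \qed

\end{document}
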